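\documentclass[11pt,reqno,a4paper]{amsart}
\usepackage{fullpage,amssymb}
\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem*{notation}{Notation}
\newcommand{\F}{\mathbf F}
\newcommand{\No}{\mathcal N(\F_2)}
\newcommand{\cO}{\mathcal O}
\newcommand{\lau}[1]{(\!(#1)\!)}
\newcommand{\pau}[1]{[\![#1]\!]}
\newcommand{\CS}{\sigma_{\mathrm{CS}}}
\newcommand{\smin}{\sigma_{\mathrm{min}}}
\newcommand{\hx}[1]{\mathtt{#1}}

\begin{document}
\title{Order four elements of the Nottingham group and their automata, by hand}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Byszewski, Cornelissen and Tijsma listed, by means of automata, the conjugacy classes of elements of order $4$ and break sequence $(1,m)$, $m<10$, in the Nottingham group at $2$. Their proof uses local class field theory, Witt vectors, elimination and software for Christol's theorem. We give a short proof that uses none of these. One application of Hensel's lemma classifies the elements for every $m$, and two formulas for a derivative produce the same automata, including the one with $110$ states. We do not reprove one supplementary clause of their theorem, the uniqueness of the $5$-state automaton, which still rests on a computer search by Groot Koerkamp.
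\end{abstract}
\maketitle

\section{Introduction}
The power series $\sigma=t+a_2t^2+a_3t^3+\cdots$ with coefficients in $\F_2$ form a group under composition, the \emph{Nottingham group} $\No$. Write $\sigma^{\circ n}$ for the $n$-th iterate of $\sigma$. The \emph{depth} of $\sigma$ is $\operatorname{ord}_t(\sigma-t)-1$. If $\sigma$ has order $4$, its (lower) \emph{break sequence} is the pair formed by the depths of $\sigma$ and $\sigma^{\circ2}$; it is invariant under conjugation. This paper is about two questions: what are the conjugacy classes with break sequence $(1,m)$, and how does one write down all the coefficients of a representative?

The second question is answered by an \emph{automaton}. This is a finite set of states, one of which is the start. Each state has a label in $\F_2$ and a successor for each digit $0,1$, and it has the same label as its $0$-successor. The automaton \emph{produces} $\sum a_nt^n$ if the binary digits of $n$, read from right to left, lead from the start to a state with label $a_n$.

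\subsection{Review of previous work}
Klopsch \cite{Kl} classified the elements of prime order. Lubin \cite{Lu} used local class field theory to translate conjugacy of torsion elements into a question about characters, and counted the classes of order $4$ and depth $1$; see \cite[Thm.~2.2]{HK}. Chinburg and Symonds \cite{CS} found the first series below, and Scherr and Zieve its inverse \cite[Rem.~1.4]{BCPS}:
\begin{equation}\label{cs}
\CS=t+t^2+\sum_{k\ge0}\sum_{\ell=0}^{2^k-1}t^{6\cdot2^k+2\ell},\qquad
\CS^{\circ3}=\sum_{k\ge0}\bigl(t^{3\cdot2^k-2}+t^{4\cdot2^k-2}\bigr).
\end{equation}
Byszewski, Cornelissen and Tijsma \cite[Thm.~1.4.1]{BCT} gave representatives for all $m<10$. They construct field extensions with Witt vectors, eliminate variables to find an equation between $t$ and $\sigma(t)$, and solve it with an implementation of Christol's theorem \cite{Ch}. Lubin's count then shows that the list is complete.

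\subsection{The method}
We work throughout on curves $y^2+y=f(x)$. In Section~\ref{nf} we attach such an equation to any $\sigma$ of order $4$ and depth $1$, and normalise it by Hensel's lemma. This yields existence, the possible values of $m$ and the number of classes together. In Section~\ref{aut} we take the states of the automaton to be functions on the curve, so that nothing has to be eliminated. The only results we quote in the proofs are Hensel's lemma, the additive form of Hilbert's Theorem~90, and basic facts on Galois extensions and complete fields.

Several ingredients are borrowed. The coordinates in Section~\ref{nf} are those of Artin--Schreier--Witt theory, although we do not need that theory. The closest argument of this kind that we know is Keating's treatment of nonabelian subgroups over $\F_4$ \cite{Ke}. The use of the Cartier operator on a curve to build automata is due to Speyer and Bridy \cite{Br}, and is one of the methods run by computer in \cite[\S3.2]{BCT}; Section~\ref{aut} is an elementary special case. The curves and uniformisers in Section~\ref{reps} are those of \cite{BCT}, up to translating coordinates. What we add is the short normal form argument and the derivation of the automata by hand.

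\subsection{Results}
\begin{theorem}\label{main}
An element of $\No$ of order $4$ with break sequence $(1,m)$ exists if and only if $m=3$, or $m\ge5$ and $m\equiv1\bmod4$. There are two conjugacy classes for $m=3$, and one for each of the other values. For $m<10$, the following is a complete list of representatives.
\begin{itemize}
\item For $(1,3)$: the series $\CS$ and $\CS^{\circ3}$ in \eqref{cs}, produced by the $7$-state automata in Table~\ref{Tcs}. The series $\CS$ is conjugate to the series $\smin$ produced by the $5$-state automaton in Table~\ref{Tmin}.
\item For $(1,5)$: the series $\sigma_{(1,5)}$ produced by the $13$-state automaton in Table~\ref{T15}.
\item For $(1,9)$: the series $\sigma_{(1,9)}$ produced by the $110$-state automaton in Tables~\ref{Tlin} and~\ref{T19}.
\end{itemize}
\end{theorem}

These are exactly the automata of \cite[Table~1, Figures~2 and~5, Table~2]{BCT}.

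\begin{remark}[What is not reproved]\label{gap}
The statement of \cite[Thm.~1.4.1]{BCT} contains one more clause: $\smin$ is the \emph{only} series of order $4$ produced by an automaton with at most $5$ states. It comes from an exhaustive computer search by Groot Koerkamp, which shows that there is at most one such series \cite[\S4.2]{BCT}. That result and Theorem~\ref{main} together give the clause. We have not found a simpler proof of his result, so on this point we do not improve on \cite{BCT}. Nothing below depends on it.
\end{remark}

\begin{notation}
Let $K=\F_2\lau t$, with valuation $v$. Substitution identifies $\No$ with the group of valuation-preserving automorphisms of $K$ (reversing products, which is harmless here). Expanding one automorphism in two different uniformisers gives conjugate series. If $\sigma$ has depth $d$, then $\sigma(t^j)=t^j+jt^{j+d}+O(t^{j+d+1})$, and therefore
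\begin{equation}\label{depth}
v(\sigma g+g)=v(g)+d\qquad\text{whenever $v(g)$ is odd.}
\end{equation}
\end{notation}

\section{Detailed method: a normal form}\label{nf}
\subsection{Models}
Let $f,p\in\F_2[x]$, with $f$ of odd degree $m\ge3$, satisfy
\begin{equation}\label{fp}
f(x+1)+f(x)=p(x)^2+p(x),\qquad p(x+1)+p(x)=1.
\end{equation}
Adjoin to $\F_2\lau{1/x}$ a root $y$ of $y^2+y=f$. As $m$ is odd, the extension is quadratic and totally ramified. It is thus a Laurent series field over $\F_2$, in which $v(x)=-2$ and $v(y)=-m$. By \eqref{fp}, it has an automorphism
\[\sigma(x)=x+1,\qquad\sigma(y)=y+p.\]
We call this field, together with $\sigma$, the \emph{model} $(f,p)$.

\begin{lemma}\label{model}
The automorphism $\sigma$ has order $4$ and break sequence $(1,m)$.
\end{lemma}
\begin{proof}
The square of $\sigma$ fixes $x$ and sends $y$ to $y+1$. By \eqref{fp} we have $2\deg p=m-1$, so $v(\sigma y+y)=1-m$, while $v(\sigma^{\circ2}y+y)=0$. Apply \eqref{depth} to $y$.
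\end{proof}

\subsection{Frames}
Now let $\sigma\in\No$ be any element of order $4$ and depth $1$, and let $k\subset K$ be its fixed field. A \emph{frame} for $\sigma$ is a pair $(x,y)\in K^2$ with
\[v(x)=-2,\qquad\sigma x=x+1,\qquad\sigma y=y+x.\]
For any frame, the elements
\[u=x^2+x,\qquad\Phi=y^2+y+x^3+x\]
are fixed by $\sigma$. Since $v(u)=-4$ and $[K:k]=4$, we have $k=\F_2\lau{1/u}$. Put $\cO=\F_2\pau{1/u}$. Since $v(x)=-2$ and $\sigma^{\circ2}$ fixes $x$ but not $y$, the element $y$ generates the quadratic extension $K$ of $\F_2\lau{1/x}$.

\begin{lemma}\label{frames}
Frames exist. If $(x,y)$ is one, then all frames are given by $(\tilde x,\tilde y)=(x+h,\,y+hx+c)$ with $h\in\cO$ and $c\in k$, and
\begin{equation}\label{change}
\tilde u=u+h^2+h,\qquad\tilde\Phi=\Phi+u(h^2+h)+h^3+h+c^2+c.
\end{equation}
\end{lemma}
\begin{proof}
Put $e=\sigma(t)/t=1+t+O(t^2)$ and $\pi=t\cdot\sigma^{\circ2}(t)$. As $\sigma^{\circ2}$ has depth at least $2$,
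\[\sigma(\pi)/\pi=e\cdot\sigma^{\circ2}(e)=e^2+O(t^3)=1+t^2+O(t^3).\]
Hence $x=\pi/(\pi+\sigma\pi)$ has valuation $-2$. Since $\sigma^{\circ2}$ fixes $\pi$, we get $\sigma x=x+1$. The trace of $x$ to $k$ is then zero, so Hilbert's Theorem~90 gives $y$ with $\sigma y=y+x$.

For a second frame, $h=\tilde x+x$ and $c=\tilde y+y+hx$ are fixed by $\sigma$. As $v(h)\ge-2$ and the valuations in $k$ are multiples of $4$, we have $h\in\cO$. Conversely, any such $h,c$ give a frame, and \eqref{change} follows by expanding.
\end{proof}

\subsection{The conjugacy classes}
\begin{proposition}\label{class}
The break sequences $(1,m)$ of elements of order $4$ are those with $m=3$, or $m=2n-1$ for an odd $n\ge3$. For $m=3$ there are two conjugacy classes, interchanged by inversion. For each other $m$ there is one.
\end{proposition}
\begin{proof}
\emph{Normalising $\Phi$.} Let $\sigma$ have order $4$ and depth $1$, and choose a frame. Adding $u^j$ to $y$ adds $u^{2j}+u^j$ to $\Phi$, so we may assume that $\Phi$ contains no positive even power of $u$. Let $P(u)=u^n$, with $n$ odd, be the highest positive power of $u$ in $\Phi$, and put $P=0$ if there is none. Put $N=1$ if $P\in\{0,u\}$, and $N=n-1$ otherwise. Then $\Phi+P(u)\in u^{N-1}\cO$. It follows that
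\[u^{-N}\bigl(\Phi+u(h^2+h)+h^3+h+P(u+h^2+h)\bigr),\]
as a polynomial in $h$, has coefficients in $\cO$ and reduces to $h^2+h$ modulo $1/u$. (The surviving term comes from $u(h^2+h)$ if $N=1$, and from the binomial term $nu^{n-1}(h^2+h)$ otherwise.) By Hensel's lemma it has a root $h\in\cO$. By \eqref{change} with $c=0$, the new frame satisfies $\tilde\Phi=P(\tilde u)$. So $\sigma$ has a frame with
\begin{equation}\label{normal}
y^2+y=x^3+x+P(x^2+x),\qquad P\in\{0,u,u^3,u^5,\dots\}.
\end{equation}
If two elements have frames with the same $P$, sending one frame to the other defines a valuation-preserving automorphism of $K$ that conjugates the first element to the second.

\emph{The break sequence.} The right side of \eqref{normal} and $p=x$ satisfy \eqref{fp}. For $P\in\{0,u\}$ this is a model of degree $3$. For $P=u^n$ with $n\ge3$, the right side is $x^{2n}+x^{2n-1}+\cdots$, and replacing $y$ by $y+x^n$ gives a model of degree $2n-1$. By Lemma~\ref{model}, exactly the stated values of $m$ occur. For $m>3$, the value of $m$ determines $P$, and hence the class.

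\emph{The case $m=3$.} If $(x,y)$ is a frame for $\sigma$, then $(x,y+x)$ is a frame for its inverse, with $\Phi$ replaced by $\Phi+u$. Thus inversion interchanges $P=0$ and $P=u$. If these gave the same class, one element would have frames with $\Phi=0$ and $\tilde\Phi=\tilde u$. The residue field is $\F_2$, so $h^2+h\in u^{-1}\cO$ for all $h\in\cO$, and \eqref{change} would give $c^2+c\in u+\cO$. This is impossible, since a pole of $c^2+c$ in $k$ has even order.
\end{proof}

\section{Detailed method: automata from derivatives}\label{aut}
\subsection{Two operators}
Fix a model $(f,p)$ and a uniformiser $t\in\F_2(x,y)$. We have $dy/dt=f'(x)\,dx/dt$, and this is nonzero because $v(y)$ is odd. So we can define $g'=(dg/dt)/(dx/dt)$ for every Laurent series $g$. A derivative with respect to $t$ is a series in $t^2$, so $g'$ is a square. Put
\[\kappa(g)=\sqrt{g'}.\]
This is the Cartier operator applied to $g\,dx$. It is additive and satisfies $\kappa(h^2g)=h\kappa(g)$. In particular,
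\[\kappa(x^{2j})=0,\qquad\kappa(x^{2j+1})=x^j,\qquad\kappa\bigl((x+1)^{-1}\bigr)=(x+1)^{-1}.\]
For $A,B\in\F_2(x)$, substituting $y=y^2+f$ gives the two formulas from which all our automata are computed:
\begin{equation}\label{kappa}
\kappa(A+By)=\kappa(A+Bf)+\kappa(B)y,\qquad
\kappa\bigl((A+By)y\bigr)=\kappa(Af)+\kappa(A+B)y.
\end{equation}
Define
\[\Lambda_0g=\kappa(g),\qquad\Lambda_1g=\kappa(g/t),\qquad\lambda=t'/t.\]
Give $A+By$ the \emph{label} $1$ if the rational function $B$ has degree $-1$, and the label $0$ otherwise.

\begin{lemma}\label{orbit}
Suppose the orbit of $\lambda\sigma(t)$ under $\Lambda_0$ and $\Lambda_1$ is finite. Then this orbit, with start $\lambda\sigma(t)$, successors $\Lambda_0,\Lambda_1$ and the above labels, is an automaton producing $\sigma(t)$.
\end{lemma}
\begin{proof}
For $\varphi=\sum a_nt^n\in\F_2\pau t$, put $\varphi_r=\sum a_{2n+r}t^n$ for $r=0,1$, so that $\varphi=\varphi_0^2+t\varphi_1^2$. Since $t'$ is a square, differentiating
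\[\lambda\varphi=t'(\varphi_0^2/t+\varphi_1^2)\qquad\text{and}\qquad\lambda\varphi/t=t'(\varphi_0^2/t^2+\varphi_1^2/t)\]
gives $\Lambda_r(\lambda\varphi)=\lambda\varphi_r$. Take $\varphi=\sigma(t)$. The digits of $n$, with any number of leading zeros, then lead to a state $\lambda\psi=A+By$ with $\psi\in\F_2\pau t$ and $\psi(0)=a_n$.

As $v(y)$ is odd, $v(\lambda)=v(y'/y)=v(f'/y)=2-m$. So $v(A+By)\ge2-m$, with equality exactly when $a_n=1$. Since $v(A)$ is even and $v(By)=-2\deg B-m$ is odd, equality holds exactly when $\deg B=-1$.
\end{proof}

\section{Construction of the representatives}\label{reps}
We \emph{define} four series as the expansions of $\sigma(t)$ in $t$ for the following data.
\[
\begin{array}{llll}
\text{series}&f&p&1/t\\\hline
\CS&x^3+x^2&x+1&(y+1)/(x+1)\\
\smin&x^3+x^2&x+1&1+(x+1)y/x^2\\
\sigma_{(1,5)}&x^5+x^3&x^2+1&y/x^2\\
\sigma_{(1,9)}&x^9+x^8&x^4+x^2+x&(x+1)^2y/x^6
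\end{array}
\]
In each row \eqref{fp} holds and $v(1/t)=-1$. By Lemma~\ref{model}, the series have order $4$ and break sequences $(1,3)$, $(1,3)$, $(1,5)$, $(1,9)$. The first two are conjugate, because they come from the same automorphism. By Proposition~\ref{class}, the series $\CS$, $\CS^{\circ3}$, $\sigma_{(1,5)}$, $\sigma_{(1,9)}$ represent each class with $m<10$ exactly once. To prove Theorem~\ref{main}, it remains to identify them with the stated formulas and automata.

\subsection{Break sequence $(1,3)$}
\begin{proposition}
The series $\CS$ and its inverse are given by \eqref{cs} and Table~\ref{Tcs}.
\end{proposition}
\begin{table}[ht]
\[
\begin{array}{l|ccccccc}
\text{state}&1&2&3&4&5&6&7\\\hline
\text{label}&0&0&0&1&1&1&0\\
\text{digit }0&2&3&3&5&5&6&7\\
\text{digit }1&6&4&2&4&2&7&7
\end{array}\qquad
\begin{array}{l|ccccccc}
\text{state}&1&2&3&4&5&6&7\\\hline
\text{label}&0&0&0&1&1&1&0\\
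\text{digit }0&2&3&7&5&6&6&7\\
\text{digit }1&6&4&6&4&6&7&7
\end{array}
\]
\caption{Automata for $\CS$ (left) and $\CS^{\circ3}$ (right); the start is state $1$.}\label{Tcs}
\end{table}
\begin{proof}
Put $X=\sigma(t)=x/(x+y)$. Using $(x^2+y)(y+1)=x^2(x+y)$, we find
\[X+t=\frac{x^2+y}{(x+y)(y+1)}=\frac{x^2}{(y+1)^2}=(1+t)^2X^2.\]
Applying the inverse of $\sigma$ shows that $Y=\sigma^{\circ3}(t)$ satisfies $t+Y=(1+Y)^2t^2$. So $w=(1+t^2)X$ solves $w^2+w=t+t^3$, and $w=t^2Y$ solves $w^2+w=t^3+t^4$. As in \cite{CS}, solving for $w\in t\F_2\pau t$ gives
\[(1+t^2)X=\sum_{k\ge0}(t+t^3)^{2^k},\qquad t^2Y=\sum_{k\ge0}(t^3+t^4)^{2^k},\]
which is \eqref{cs}.

The exponents in $X$ are those with binary expansion $1$, $10$ or $11{*}0$, where $*$ is any word. The left automaton gives label $1$ to exactly these. Indeed, among odd numbers it selects only $1$. For an even number it enters the states $2,\dots,5$ and stays there; a digit $1$ then leads to state $4$ if it is the first digit read there or follows another $1$, and to state $2$ otherwise. The exponents in $Y$ have expansions $1$, $100$, $1^j0$ and $101^j0$ with $j\ge1$. Up to leading zeros, these are the paths to label $1$ in the right automaton.
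\end{proof}

\begin{proposition}
The series $\smin$ is produced by the automaton in Table~\ref{Tmin}.
\end{proposition}
\begin{table}[ht]
\[
\begin{array}{c|ll|ccc}
g&(x+1)g&\kappa\bigl((x+1)gy\bigr)&\text{label}&\Lambda_0g&\Lambda_1g\\\hline
g_1&x+1+x^{-1}+x^{-1}y&1+y&0&g_1&g_2\\
g_2&x+y&x+y&1&g_3&g_4\\
g_3&1+y&x&1&g_3&g_2\\
g_4&x+x^{-1}y&x+(1+x^{-1})y&0&g_4&g_5\\
g_5&1+(1+x^{-1}+x^{-2})y&x+x^{-1}y&1&g_2&g_5
\end{array}
\]
\caption{The automaton for $\smin$; the start is $g_1$. The second column defines the states.}\label{Tmin}
\end{table}
\begin{proof}
We have $(1/t)'=y^2/x^2=(x+y+1)/(xt)$, so $\lambda=(x+y+1)/x$. Also $\sigma(1/t)=(1+x+xy)/(x+1)^2$. The identity
\[(x^2+x+1+y)(1+x+xy)=(x+1)^3(x+y+1)\]
therefore shows that $\lambda\sigma(t)=(x^2+x+1+y)/(x^2+x)=g_1$. The columns $\kappa((x+1)gy)$ and $\Lambda_0g$ are instances of \eqref{kappa}, and the last column follows from $\Lambda_1g=\Lambda_0g+\kappa((x+1)gy)/x$. Apply Lemma~\ref{orbit}.
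\end{proof}

\subsection{Break sequence $(1,5)$}
From now on we write a vector $\sum c_ie_i$ over $\F_2$, for an ordered basis $e_0,e_1,\dots$, as the integer $\sum c_i2^i$ in hexadecimal. Vectors are added by bitwise exclusive or.

\begin{proposition}
The series $\sigma_{(1,5)}$ is produced by the automaton in Table~\ref{T15}.
\end{proposition}
\begin{table}[ht]
\[
\begin{array}{l|ccccccccccccc}
\text{state}&s&\hx0&\hx1&\hx2&\hx3&\hx4&\hx5&\hx6&\hx7&\hx8&\hx B&\hx C&\hx F\\\hline
\text{label}&0&0&0&0&0&1&1&1&1&0&0&1&1\\
\Lambda_0&s&\hx0&\hx0&\hx1&\hx1&\hx4&\hx4&\hx5&\hx5&\hx3&\hx2&\hx7&\hx6\\
\Lambda_1&\hx6&\hx0&\hx3&\hx4&\hx7&\hx8&\hx B&\hx C&\hx F&\hx0&\hx7&\hx8&\hx F
\end{array}
\]
\caption{The automaton for $\sigma_{(1,5)}$; the start is $s$.}\label{T15}
\end{table}
\begin{proof}
Here $\lambda=f'/y=(y+1)/x$ and $\Lambda_1g=\kappa(gy)/x$. Since $(y+p)(y+p+1)=f(x+1)=x^2(x+1)^3$,
\[\sigma(t)=\frac{y+x^2}{x^2(x+1)},\qquad s:=\lambda\sigma(t)=x+1+\frac{y+1}{x^2+x}.\]
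Formulas \eqref{kappa} give
\[
\begin{array}{l|ccccc}
g&s&1&x&y/x&y/x^2\\\hline
\Lambda_0g&s&0&1&y/x&x+1\\
\Lambda_1g&x+y/x&x+1&y/x&y/x^2&0
\end{array}
\]
Table~\ref{T15} follows by additivity, in the basis $1,x,y/x,y/x^2$. The label of a vector is its coefficient of $y/x$. Apply Lemma~\ref{orbit}.
\end{proof}

\subsection{Break sequence $(1,9)$}
Let $W$ be the $\F_2$-vector space with ordered basis $1,x,x^2,x^3,y/x,\dots,y/x^6$. The label of a vector in $W$ is its coefficient of $y/x$, which is the parity of its middle hexadecimal digit.

\begin{proposition}
The series $\sigma_{(1,9)}$ is produced by the automaton with the $110$ states of Table~\ref{T19} and start $s_1$. Its transitions are given on $W$ by the linear maps in Table~\ref{Tlin}. The states $s_1,s_2,s_3$ have labels $0,0,1$, and their pairs of successors are $(s_2,s_3)$, $(\hx{00A},\hx{03F})$ and $(s_3,\hx{05F})$.
\end{proposition}
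\begin{table}[ht]
\[
\begin{array}{l|cccccccccc}
g&1&x&x^2&x^3&y/x&y/x^2&y/x^3&y/x^4&y/x^5&y/x^6\\
\text{code}&\hx{001}&\hx{002}&\hx{004}&\hx{008}&\hx{010}&\hx{020}&\hx{040}&\hx{080}&\hx{100}&\hx{200}\\\hline
\Lambda_0g&\hx{000}&\hx{001}&\hx{000}&\hx{002}&\hx{018}&\hx{008}&\hx{024}&\hx{004}&\hx{042}&\hx{002}\\
\Lambda_1g&\hx{006}&\hx{066}&\hx{00C}&\hx{03C}&\hx{0C0}&\hx{000}&\hx{180}&\hx{000}&\hx{300}&\hx{000}
\end{array}
\]
\caption{The maps $\Lambda_0$ and $\Lambda_1$ on $W$.}\label{Tlin}
\end{table}
\begin{table}[ht]
\centering\ttfamily
\begin{tabular}{r|cccccccccc}
&1&2&3&4&5&6&7&8&9&10\\\hline
0&$s_1$&$s_2$&$s_3$&1EA&069&2DA&00A&03F&06A&02F\\
10&1DA&02E&1BA&0AA&00F&05A&12A&049&35A&003\\
20&008&002&03C&00B&05C&14A&065&18A&045&026\\
30&009&03A&0CA&023&02C&030&050&02D&036&056\\
40&0AC&00E&00C&0CC&022&1B0&00D&001&060&000\\
50&006&0C0&020&180&3C0&280&300&040&046&066\\
60&140&024&240&0A0&021&025&0C6&0A6&05F&01B\\
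70&09C&11A&07F&21A&059&39A&01A&09A&019&0FA\\
80&03E&17A&01F&079&039&018&0FC&013&090&096\\
90&012&0F0&032&170&03D&0F6&037&110&01C&01E\\
100&01D&033&075&055&010&011&076&031&034&035
\end{tabular}
\normalfont
\caption{The states for $\sigma_{(1,9)}$. The number of a state is the sum of its (decimal) row and column headings.}\label{T19}
\end{table}
\begin{proof}
Put $\eta=x^{-2}+x^{-3}$. Then $1/t=\eta^2y$, so $\Lambda_1g=\eta\,\kappa(gy)$ and $\lambda=f'/y=(y+1)/(x+1)$. Since $\kappa(x^jf)=x^{4+\lfloor j/2\rfloor}$, formulas \eqref{kappa} read
\begin{align*}
\Lambda_0(x^j)&=\kappa(x^j),&\Lambda_0(x^jy)&=x^{4+\lfloor j/2\rfloor}+\kappa(x^j)y,\\
\Lambda_1(x^j)&=\eta\bigl(x^{4+\lfloor j/2\rfloor}+\kappa(x^j)y\bigr),&\Lambda_1(x^jy)&=\eta\,\kappa(x^j)y.
\end{align*}
This gives Table~\ref{Tlin}.

From $(y+p)(y+p+1)=x(x+1)^8$ we get $\sigma(t)=(y+p+1)/(x^3(x+1)^2)$. As $p+1=(x+1)(x^3+x^2+1)$, the start is
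\[s_1=\lambda\sigma(t)=\frac{x^8+(x^3+x^2+1)(y+1)}{x^3(x+1)^2}
=x^3+x+\frac1{x^3}+\frac1{x+1}+\Bigl(\frac1{x^3}+\frac1{(x+1)^2}\Bigr)y.\]
By \eqref{kappa}, its successors are
\[s_2=\Lambda_0s_1=x^{-2}+x^3+y/x^2,\qquad s_3=\Lambda_1s_1=x^{-1}+1+x+x^3+y/x.\]
The formulas for monomials now give $\Lambda_0s_2=\hx{00A}$, $\Lambda_1s_2=\hx{03F}$, $\Lambda_0s_3=s_3$ and $\Lambda_1s_3=\hx{05F}$. So the orbit of $s_1$ lies in the finite set $\{s_1,s_2,s_3\}\cup W$, and Lemma~\ref{orbit} shows that it produces $\sigma_{(1,9)}$.

Applying Table~\ref{Tlin} repeatedly to $\hx{00A}$, $\hx{03F}$ and $\hx{05F}$ yields the $107$ vectors in Table~\ref{T19}. For example, state $4$ is $\hx{1EA}=\hx{100}+\hx{080}+\hx{040}+\hx{020}+\hx{008}+\hx{002}$. It has label $0$ and successors
\[\hx{042}+\hx{004}+\hx{024}+\hx{008}+\hx{002}+\hx{001}=\hx{069},\qquad\hx{300}+\hx{180}+\hx{03C}+\hx{066}=\hx{2DA},\]
which are states $5$ and $6$.
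\end{proof}

This completes the proof of Theorem~\ref{main}.

\section*{How the computations were done}
No software was used. Table~\ref{T19} is needed only to count the states and to compare with \cite{BCT}; the order, the conjugacy class and the coefficients of $\sigma_{(1,9)}$ do not depend on it. Its numbering is that of \cite[Table~2]{BCT}: for each of the $110$ states, the label and the numbers of the two successors were computed and agree with the triple printed there, such as $(0,5,6)$ for state $4$. The four smaller automata were likewise compared edge by edge with the diagrams in \cite{BCT}.

\end{document}
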